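\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}
\newtheorem{Definition}{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\RT}{\operatorname{Re}}
\newcommand{\IT}{\operatorname{Im}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}

\begin{document}

\title[Pinning and strong drift]{Pinning and strong drift in the extended Lugiato-Lefever equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Lugiato-Lefever equation on a circle with a drift term $\eps V(x)\partial_x$ of arbitrary strength. Bengel, Pelinovsky and Reichel constructed pinned stationary solutions for small $\eps$ and asked for a criterion on $V$ that decides existence and stability for large $|\eps|$. We prove a priori bounds for all $\eps$, extend their branches to global curves, and give such a criterion for an open and dense set of potentials. If $V$ has no zero, then for large $|\eps|$ all stationary solutions are constant, and they are stable for weak pumping. If $V$ is a generic sign-changing potential, then non-constant solutions exist for arbitrarily large $|\eps|$, and all constant solutions are unstable on a set of $\eps$ of positive density. The non-constant solutions have intensity of order $|\eps|/\log|\eps|$. For most $\eps$ there are none of smaller order.
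\end{abstract}

\maketitle

\section{Introduction}

Kerr frequency combs in a ring resonator are modelled by the Lugiato-Lefever equation (LLE) \cite{LL}, a damped and driven nonlinear Schr\"odinger equation. Bengel, Pelinovsky and Reichel \cite{BPR} showed that a second, weaker pump laser adds a drift term to this model. Their equation is
\begin{equation}\label{dyn}
\iu\partial_t u=-d\partial_x^2u+\iu\eps V(x)\partial_xu+(\zeta-\iu\mu)u-|u|^2u+\iu f_0,\qquad x\in\T=\R/2\pi\Z,
\end{equation}
with dispersion $d$, detuning $\zeta$, damping $\mu$, pump strength $f_0$ and a real potential $V$. Stationary states solve
\begin{equation}\label{stat}
-du''+\iu\eps V(x)u'+(\zeta-\iu\mu)u-|u|^2u+\iu f_0=0,\qquad x\in\T .
\end{equation}
It is proved in \cite{BPR} that a non-degenerate solution for $\eps=0$ persists for small $\eps$ if it is placed at a simple zero of an effective potential $V_{\rm eff}$. The stability of these \emph{pinned} solutions is determined there as well. The authors leave open the problem of finding a criterion for existence and stability that applies when $|\eps|$ is large.

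Constant solutions of \eqref{stat} do not depend on $\eps$, so the existence question concerns non-constant ones. We obtain the following results.
\begin{itemize}
\item Theorem~\ref{thm:global} gives a priori bounds for every $\eps$ and extends each pinned branch of \cite{BPR} to a global curve.
\item Theorem~\ref{thm:exist} treats existence for large $|\eps|$. Non-constant solutions of any amplitude disappear if $V$ has no zero. For generic sign-changing $V$ they exist for arbitrarily large $|\eps|$.
\item Theorem~\ref{thm:stab} shows that the same alternative governs the stability of the constant states. Corollary~\ref{cor:crit} states the resulting criterion.
\end{itemize}

Later work on \eqref{dyn} and its relatives is perturbative. Bengel \cite{B} describes the motion of waves towards the pinned states for small $\eps$, and Bengel and de Rijk \cite{BdR} construct pulses under small periodic forcing. A priori bounds and global continua are known for $\eps=0$ \cite{MR} and for constant $V$ with general forcing \cite{GJKR}. These bounds start from an $L^2$ identity, which here reads $\int(\mu+\eps V'/2)|u|^2=f_0\RT\int u$ and gives no bound once $\mu+\eps V'/2$ changes sign. We use an adiabatic invariant instead.

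A gauge transformation turns the drift into a complex potential of Wadati type. The function $H$ in \eqref{H} is the damped version of the first integral found for such potentials by Konotop and Zezyulin \cite{KZ}. The linear part of the equation is related to the Zakharov-Shabat operator, whose semiclassical spectrum on a circle is studied in \cite{BOT,FW}. We also use the classical methods of averaging \cite{AKN}, stationary phase and WKB approximation. All estimates of this kind are proved below.

\section{Main results}\label{sec:results}

We fix $d\ne0$, $\mu>0$ and $\zeta,f_0\in\R$. Solutions of \eqref{stat} belong to $H^2(\T,\C)$. As in \cite{BPR}, a non-constant solution $u_0$ for $\eps=0$ is \emph{non-degenerate} if $u_0'$ spans the kernel of the linearization at $u_0$. If $\phi_0^*$ spans the kernel of the adjoint, then
$$
V_{\rm eff}(\sigma)=\RT\int_\T \iu V(x+\sigma)u_0'\bar\phi_0^*\,dx .
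$$
By \cite{BPR}, each simple zero $\sigma_0$ of $V_{\rm eff}$ yields a local branch of solutions through $u_0(\cdot-\sigma_0)$. Our first result holds under the same assumption on $V$.
\begin{itemize}
\item[(A1)] $V\in C^1(\T,\R)$.
\end{itemize}

\begin{Theorem}\label{thm:global}
Assume (A1).
\begin{itemize}
\item[(i)] For every $M>0$ the solutions of \eqref{stat} with $|\eps|\le M$ form a bounded subset of $H^2$.
\item[(ii)] Let $u_0$ be non-degenerate and let $\sigma_0$ be a simple zero of $V_{\rm eff}$. The local branch through $u_0(\cdot-\sigma_0)$ lies on a continuous curve $\R\ni s\mapsto(\eps(s),u(s))$ of solutions, and $u(s)$ is non-constant for an open and dense set of $s$. In each of the directions $s\to\pm\infty$, either the curve closes up to a loop or $|\eps(s)|\to\infty$.
\end{itemize}
\end{Theorem}

For large $|\eps|$ the zeros of $V$ itself take over the role of the zeros of $V_{\rm eff}$.
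\begin{itemize}
\item[(A2)] $V\in C^2(\T,\R)$ has zeros, and all of them are simple.
\end{itemize}
Under (A2) we fix the origin so that $V(0)\neq0$ and denote the zeros by $0<x_1<\dots<x_n<2\pi$. Put
$$
t_k=\frac1{V'(x_k)},\qquad P=\mathrm{p.v.}\!\int_\T\frac{dx}{V(x)},\qquad \varphi(x)=\int_0^xV .
$$
For $y,\tau\in\R$ define
\begin{gather*}
z_k=\sqrt{2\pi|t_k|}\;\eu^{\iu\left(\tau\varphi(x_k)+\frac\pi4\sign t_k-yt_k\right)},\qquad \Theta=\tau\varphi(2\pi),\\
S=\sum_kz_k,\qquad \Lambda=P+\sum_{l<k}\IT(z_k\bar z_l),
\end{gather*}
and
\begin{equation}\label{D}
D(y,\tau)=\tfrac12|S|^2\cos\tfrac\Theta2+\Lambda\sin\tfrac\Theta2 .
\end{equation}
The function $D$ is a trigonometric polynomial with real frequencies, so it extends to an entire function of $y$. It depends only on $V$ and is unchanged under $V\to-V$.

\begin{Definition}
A point $(y_0,\tau_0)\in\R^2$ is a \emph{fold} if at this point $\sin\frac\Theta2\ne0$ and $\partial_\tau D\ne0$, and $y_0$ is a zero of $D(\cdot,\tau_0)$ of finite even order.
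\end{Definition}
\begin{itemize}
\item[(A3)] The function $D$ has a fold.
\end{itemize}

Near a fold the zero set of $D$ is a graph $\tau=\tau(y)$ with a strict local extremum. Hence folds persist under real-analytic perturbations of $D$ that are small in $C^1$. The next statement is proved in Appendix~\ref{app}.

\begin{Proposition}\label{prop:generic}
For $\ell=2,3$, the potentials which either have no zero or satisfy (A2) and (A3) form an open and dense subset of $C^\ell(\T,\R)$.
\end{Proposition}

Our existence result for strong drift is the following.

\begin{Theorem}\label{thm:exist}
Let $V\in C^2(\T,\R)$.
\begin{itemize}
\item[(i)] If $V$ has no zero, there is $\eps_*$ such that every solution of \eqref{stat} with $|\eps|\ge\eps_*$ is constant.
\item[(ii)] Assume (A2). For every $\gamma>0$ there are $c,\eps_*>0$ such that, if $|\eps|\geq\eps_*$ and $|D(0,|\eps/d|)|\ge\gamma$, every solution with $\|u\|_\infty^2\le c|\eps|/\log|\eps|$ is constant. The upper density of the excluded values of $\eps$ tends to $0$ as $\gamma\to0$.
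\item[(iii)] Assume (A2) and (A3). There are $C>0$, values of $\eps$ tending to $+\infty$, and values of $\eps$ tending to $-\infty$, for which \eqref{stat} has a non-constant solution with
$$
\frac{|\eps|}{C\log|\eps|}\le|u(x)|^2\le\frac{C|\eps|}{\log|\eps|}\qquad\text{for all }x\in\T .
$$
\end{itemize}
\end{Theorem}

\begin{Remark}
The solutions in (iii) have almost constant modulus, and their phase has peaks and dips pinned at the zeros of $V$. They lie at the amplitude scale below which (ii) excludes non-constant solutions.
\end{Remark}

We turn to stability. Every constant solution $u_*$ satisfies $|u_*|\le|f_0|/\mu$. Linearizing \eqref{dyn} and its complex conjugate at $u_*$ gives the eigenvalue problem
\begin{equation}\label{evp}
\begin{aligned}
\iu\lambda v&=-dv''+\iu\eps Vv'+(\zeta-\iu\mu-2|u_*|^2)v-u_*^2w,\\
-\iu\lambda w&=-dw''-\iu\eps Vw'+(\zeta+\iu\mu-2|u_*|^2)w-\bar u_*^2v .
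\end{aligned}
\end{equation}
We call $u_*$ \emph{asymptotically stable} if solutions of \eqref{dyn} that start $H^1$-close to $u_*$ are global and converge to $u_*$ exponentially in $H^1$.

\begin{Theorem}\label{thm:stab}
\begin{itemize}
\item[(i)] Let $V\in C^3(\T,\R)$ have no zero. There is $c_V>0$, depending only on $V$, such that for large $|\eps|$ every constant solution with $|u_*|^2\le c_V\mu$ is asymptotically stable.
\item[(ii)] Assume (A2), and let $D(\cdot,\tau_0)$ have an isolated non-real zero for some $\tau_0\in\R$. This holds in particular under (A3). Then there are $c>0$ and a set $\mathcal E\subset(2,\infty)$ of positive lower density such that, for $|\eps|\in\mathcal E$ and every constant solution, \eqref{evp} has an eigenvalue with $\RT\lambda\ge c|\eps|/\log|\eps|$.
\end{itemize}
\end{Theorem}

Theorems~\ref{thm:exist} and \ref{thm:stab} together with Proposition~\ref{prop:generic} give the criterion.

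\begin{Corollary}\label{cor:crit}
For all $V$ in an open and dense subset of $C^3(\T,\R)$, which does not depend on $d,\zeta,\mu,f_0$, the following are equivalent:
\begin{itemize}
\item[(a)] $V$ does not change sign;
\item[(b)] for all large $|\eps|$, every solution of \eqref{stat} is constant.
\end{itemize}
If $f_0^2\le c_V\mu^3$, then under (a) the constant solutions are asymptotically stable for all large $|\eps|$. If (a) fails, then for every $f_0$ they are spectrally unstable on a set of $\eps$ of positive lower density.
\end{Corollary}

We also learn what becomes of the pinned solutions.

\begin{Corollary}\label{cor:curve}
Let $V\in C^2(\T,\R)$ and consider the curve from Theorem~\ref{thm:global}. If $V$ has no zero, it closes up to a loop. Under (A2), in each direction in which it does not close up, $\limsup\|u(s)\|_\infty^2\log|\eps(s)|/|\eps(s)|>0$.
\end{Corollary}

\begin{proof}
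If $|\eps(s)|\to\infty$, the curve carries non-constant solutions over every sufficiently remote open $\eps$-interval of one sign. Apply Theorem~\ref{thm:exist}(i) or (ii).
\end{proof}

In summary, for generic $V$ a sign change decides both the existence of non-constant states and the stability of weakly pumped constant states at large $|\eps|$. Some restriction on $V$ is necessary for the stability statement, as Section~\ref{sec:ex} shows. We do not know whether Theorem~\ref{thm:exist}(iii) holds for every sign-changing $V$, and we do not determine the stability of the solutions constructed there.

\section{Examples}\label{sec:ex}

Let $V$ satisfy (A2) with exactly two zeros. Then
$$
D=P\sin\tfrac\Theta2+\pi(|t_1|+|t_2|)\cos\tfrac\Theta2+2\pi\sqrt{|t_1t_2|}\cos\bigl(\arg z_2-\arg z_1-\tfrac\Theta2\bigr).
$$
The last angle is affine in $y$ with slope $t_1-t_2\ne0$. So folds correspond to simple roots, with $\sin\frac\Theta2\neq0$, of the equations
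$$
P\sin\tfrac\Theta2+\pi(|t_1|+|t_2|)\cos\tfrac\Theta2=\pm2\pi\sqrt{|t_1t_2|} .
$$
Unless $P=0$ and $|t_1|=|t_2|$, each equation has two simple roots $\frac\Theta2$ modulo $2\pi$, and they cannot both lie in $\pi\Z$. Thus (A3) holds if and only if
$$
\int_\T V\,dx\ne0\qquad\text{and}\qquad\bigl(P,\;V'(x_1)+V'(x_2)\bigr)\ne(0,0).
$$
An example is $V=(V_0+\cos x)(1+a\sin x)$ with $0<|V_0|<1$ and $0<|a|<1$.

The potential $V=V_0+V_1\cos x$ with $|V_0|<|V_1|$, which comes from two-mode pumping, satisfies (A2) but not (A3). Theorem~\ref{thm:global}, Theorem~\ref{thm:exist}(ii) and Corollary~\ref{cor:curve} apply to it. In particular, the branches that look unbounded in $\eps$ in the simulations of \cite{BPR} cannot reach $|\eps|=\infty$ with bounded amplitude.

For this potential, constant solutions with $|u_*|^2<\mu$ are spectrally stable for \emph{every} $\eps$. Indeed, multiplication by $V$ couples only neighbouring Fourier modes, and $l|k|=k|l|$ if $|k-l|\le1$. Hence $\iu V\partial_x$ is symmetric for the form $[v]^2=\sum_k|k||\hat v_k|^2$, and \eqref{evp} gives
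$$
(\RT\lambda+\mu)([v]^2+[w]^2)\le|u_*|^2([v]^2+[w]^2).
$$
If $v$ and $w$ are constant, the same inequality holds with $|\cdot|$ in place of $[\cdot]$. In both cases $\RT\lambda\le|u_*|^2-\mu$.

\section{Proof of the existence results}

\subsection{Preliminary notes}
Replace $u$ by $u/\sqrt{|d|}$, $\eps$ by $|\eps/d|$ and, if necessary, $V$ by $-V$. Then \eqref{stat} becomes
\begin{equation}\label{N}
u''=\iu\eps Vu'+G(u),\qquad G(u)=(\alpha-\iu\beta)u-\kappa|u|^2u+g,
\end{equation}
with $\eps\ge0$, $\kappa=\sign d$, $\alpha=\zeta/d$, $\beta=\mu/d\ne0$ and a constant $g\in\C$. If $V$ has no zero, the reflection $x\mapsto-x$ allows us to assume $V>0$. We write $\|\cdot\|$ for the $L^2$ norm, and integrals without limits extend over $[0,2\pi]$.

Put $m=|u|^2$ and $r+\iu j=\bar uu'$. Every solution of the differential equation \eqref{N} satisfies
\begin{gather}
H'=-2\beta j,\qquad H:=|u'|^2+\tfrac\kappa2m^2-\alpha m-2\RT(\bar gu),\label{H}\\
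r'=|u'|^2-\eps Vj-\kappa m^2+\alpha m+\RT(\bar gu).\label{r}
\end{gather}
So $\int j=0$ for periodic solutions. If $V>0$, dividing \eqref{r} by $V$ therefore gives an identity without $\eps$:
\begin{equation}\label{virial}
\int\frac{|u'|^2-\kappa m^2+\alpha m+\RT(\bar gu)}{V}=\int\frac{rV'}{V^2}.
\end{equation}

\subsection{A priori bounds}

\begin{Lemma}\label{lem:apriori}
Consider a sequence of periodic solutions $(\eps,u)$ of \eqref{N}. Assume either
\begin{itemize}
\item[(I)] $V\in C^1$ and $\eps$ is bounded, or
\item[(II)] $V\in C^2$, $V>0$ and $\eps\to\infty$.
\end{itemize}
Then $\|u\|_\infty$ is bounded.
\end{Lemma}

\begin{proof}
Let $\kappa=-1$. Integrating \eqref{r} in case (I), or using \eqref{virial} in case (II), we get $\int(|u'|^2+|u|^4)\le C(1+\|u\|^2+\|u\|\|u'\|)$. This bounds $u$ in $H^1$.

Now let $\kappa=1$ and suppose that $A:=\max(|u'|^2+\frac12|u|^4)^{1/4}\to\infty$ along a subsequence. We construct an adiabatic invariant of the undamped equation and show that damping makes it drift in one direction, which contradicts periodicity.

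\emph{Step 1: Rescaling.} Put $U=u/A$, $Y=u'/A^2$, $\omega=A+\eps$ and $\nu=(\nu_1,\nu_2)=(A,\eps V(x))/\omega$. Then
\begin{gather*}
(U,Y)'=\omega X+A^{-1}\bigl(0,(\alpha-\iu\beta)U\bigr)+A^{-2}(0,g),\\
X:=(\nu_1Y,\ \iu\nu_2Y-\nu_1|U|^2U).
\end{gather*}
For the rest of the proof, $m=|U|^2$ and $r+\iu j=\bar UY$. By \eqref{H}, $h:=|Y|^2+\frac12m^2=1+O(A^{-1})$. The vector $\nu$ stays in a compact subset of $\R^2\setminus\{0\}$, and $\nu_2'$ is bounded. We may assume that $A/\omega$ and $\eps/\omega$ converge.

\emph{Step 2: The frozen flow.} For fixed $\nu\neq0$, the field $X$ conserves $h$ and $J=\nu_1j-\nu_2m/2$. Modulo phase rotations, a level set of $h$ is the smooth, strictly convex surface
$$
\Sigma_h=\{(m,r,j):\ m\geq0,\ F:=r^2+j^2-m(h-\tfrac12m^2)=0\}.
$$
In the coordinates $(m,r,j)$,
$$
X=\bigl(2\nu_1r,\ \nu_1(h-\tfrac32m^2)-\nu_2j,\ \nu_2r\bigr)=\nabla F\times\nabla J .
$$
Since $J$ is linear, its level sets on $\Sigma_h$ are periodic orbits, except for the two points where $J$ is extremal. Denote time averages over these orbits by $\langle\cdot\rangle$. Each orbit is mapped to itself, with time reversed, by $r\mapsto-r$. So functions odd in $r$ have average zero.

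The flow preserves the measure $dm\,d\arg(r+\iu j)$ on $\Sigma_h$. Normalize it to total mass one, and let $\mathcal S(h,J,\nu)$ be the measure of the cap cut off by the plane at level $J$, on the side of larger values. Then $s(U,Y,\nu):=\mathcal S(h,J,\nu)$ is continuous, and smooth where $0<s<1$. There the coarea formula gives
$$
\varrho:=-\mathcal S_J>0,\qquad \mathcal S_{\nu_2}=-\tfrac12\varrho\langle m\rangle .
$$
Scaling shows $\mathcal S(\lambda^4h,\lambda^3J,\nu_1,\lambda\nu_2)=\mathcal S(h,J,\nu_1,\nu_2)$. Differentiating in $\lambda$, we find
$$
4h\mathcal S_h=\varrho\bigl(3\nu_1\langle j\rangle-\nu_2\langle m\rangle\bigr).
$$
Along the solution, wherever $s$ lies in a fixed compact subset of $(0,1)$,
\begin{equation}\label{sprime}
s'=\nu_2'F_1+\frac{\beta F_2+\alpha F_3}{A}+\frac{2\mathcal S_h\RT(\bar gY)+O(\nu_1)}{A^2},
\end{equation}
where
$$
F_1=\tfrac12\varrho(m-\langle m\rangle),\qquad F_2=\nu_1\varrho m-2j\mathcal S_h,\qquad F_3=2r\mathcal S_h .
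$$
Clearly $\langle F_1\rangle=\langle F_3\rangle=0$. To compute $\langle F_2\rangle$, use $\langle X(mr)\rangle=0$ and $m(h-\frac32m^2)=3(r^2+j^2)-2mh$. They give
$$
2h\nu_1\langle m\rangle=5\nu_1\langle r^2\rangle+3\nu_1\langle j^2\rangle-\nu_2\langle mj\rangle .
$$
Since $\nu_2m-2\nu_1j$ is constant on orbits, it follows that
\begin{equation}\label{drift}
\begin{aligned}
\langle F_2\rangle&=\frac{\varrho}{2h}\Bigl(2h\nu_1\langle m\rangle-3\nu_1\langle j\rangle^2+\nu_2\langle m\rangle\langle j\rangle\Bigr)\\
&=\frac{\nu_1\varrho}{2h}\Bigl(5\langle r^2\rangle+\bigl\langle(j-\langle j\rangle)^2\bigr\rangle\Bigr).
\end{aligned}
\end{equation}
The last bracket is positive on every orbit, also for $\nu_1=0$.

\emph{Step 3: Correctors.} Let $f(m,r,j,h,\nu)$ be smooth on $\{0<s<1\}$ with $\langle f\rangle=0$. If $f_t$ denotes its value after time $t$ under the frozen flow and $\mathcal T$ is the period, then $\chi=\mathcal T^{-1}\int_0^{\mathcal T}tf_t\,dt$ is smooth and $X\chi=f$. If $f$ is even in $r$, we may replace $\chi$ by its odd part.

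For any smooth $\chi(U,Y,\nu)$, along the solution,
\begin{equation}\label{corr}
\omega X\chi=\frac{d}{dx}\chi-\nu_2'\,\partial_{\nu_2}\chi+O(A^{-1}),
\end{equation}
uniformly on compact subsets of its domain. Thus $\omega\int X\chi=O(1)$. Moreover,
\begin{equation}\label{weak}
\int_0^x\xi\,X\chi\to0\quad\text{uniformly in $x$, for each fixed }\xi\in C(\T).
\end{equation}
For $\xi\in C^1$ this follows by integration by parts, and in general by approximation.

\emph{Step 4: $s$ stays away from $0$ and $1$.} Let $\theta$ be smooth and constant near $0$ and near $1$. By \eqref{sprime} and \eqref{weak}, applied to the corrector of $\theta'(s)F_1$, the oscillation of $\theta(s(x))$ tends to zero. Hence, along a subsequence, $s$ converges uniformly to a constant $s_\infty$.

Suppose $s_\infty\in\{0,1\}$. Then $(m,r,j)$ approaches the maximum point of $J$ for all $x$, or the minimum point for all $x$. At these points $\nabla F$ is a positive, respectively negative, multiple of $\nabla J$. If $\lim\nu_1>0$, then $j$ has a strict sign in the limit, contrary to $\int j=0$. If $\lim\nu_1=0$, we are in case (II) and $m\to0$ or $m\to\sqrt2$. Then $|Y|^2-m^2$ tends uniformly to $1$ or to $-2$, whereas \eqref{virial} gives $\int(|Y|^2-m^2)/V\to0$. So $0<s_\infty<1$.

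\emph{Step 5: The drift.} Multiply \eqref{sprime} by $\omega$ and integrate over a period. The left side vanishes. By \eqref{corr}, the terms $F_2-\langle F_2\rangle$ and $F_3$ contribute $O(A^{-1})$. So does the last term, because $\omega\nu_1=A$ and
$$
2\mathcal S_h\RT(\bar gY)=X\Bigl(2|\nu|^{-2}\mathcal S_h\RT\bigl(\bar g(\nu_1U-\iu\nu_2Y)\bigr)\Bigr)+O(\nu_1).
$$
Write $F_1=X\chi_1$ with $\chi_1$ odd in $r$. In case (I), $\omega\int\nu_2'F_1=\eps\int V'X\chi_1\to0$ by \eqref{weak}. In case (II), \eqref{corr} gives
$$
\omega\int\nu_2'F_1=-\int\bigl(\nu_2''\chi_1+(\nu_2')^2\partial_{\nu_2}\chi_1\bigr)+O(A^{-1}).
$$
Both $\chi_1$ and $\partial_{\nu_2}\chi_1$ are odd in $r$ and so have average zero. By \eqref{weak} the right side tends to zero.

We are left with $\beta\int\langle F_2\rangle/\nu_1\to0$. By \eqref{drift} and Step 4, the integrand is bounded below by a positive constant. This is a contradiction.
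\end{proof}

\subsection{Proof of Theorem~\ref{thm:global}}
Part (i) follows from Lemma~\ref{lem:apriori}, the equation and $\|u'\|^2\le\|u\|\|u''\|$. Since $V\in C^1$, the bound holds even in $H^3$.

For (ii) we use the following special case of \cite[Theorem B.1]{CWW}, a version of the Dancer-Buffoni-Toland theory \cite{BT}. \emph{Let $\mathcal G:\R\times\mathcal X\to\mathcal Y$ be real-analytic, with Banach spaces $\mathcal X,\mathcal Y$. Let $\partial_u\mathcal G$ be Fredholm of index zero everywhere and invertible at one zero of $\mathcal G$, and let bounded sets of zeros be relatively compact. Then through this zero there is a continuous curve of zeros, parametrized by $\R$, which locally has an analytic parametrization and contains every locally analytic curve of zeros through that point. In each direction it closes up to a loop or $|\eps|+\|u\|_{\mathcal X}\to\infty$.}

Let $\mathcal G:\R\times H^2\to L^2$ be the left side of \eqref{stat}. It is a real polynomial map, and the Fredholm and compactness conditions hold. The Lyapunov-Schmidt reduction in \cite[Section 4]{BPR} reduces $\mathcal G=0$ near $(0,u_0(\cdot-\sigma_0))$ to a scalar equation $\eps(V_{\rm eff}(\sigma)+O(\eps))=0$. The reduction is analytic, since $u_0$ and $\phi_0^*$ solve analytic differential equations. Thus the local branch is analytic. For small $\eps\ne0$ the $\sigma$-derivative of the reduced equation is nonzero on it, so $\partial_u\mathcal G$ is invertible there. The quoted theorem and (i) give the curve and the alternative.

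Finally, the set of $s$ near which $u(\cdot)$ consists of constants is open, and it is closed by local analyticity. It is not all of $\R$, so it is empty. \qed

\subsection{Proof of Theorem~\ref{thm:exist}(i)}
By Lemma~\ref{lem:apriori}, $\|u\|_\infty\le C$ for all solutions and all large $\eps$. Choose $\hat u\in\C$ such that $v=u-\hat u$ satisfies $\int v/V=0$. Multiply \eqref{N} by $\bar v/V$, integrate and take real parts. Since $\int\IT(\bar vv')=\int j=0$, we obtain
$$
\int\frac{|v'|^2}V=\RT\int\frac{V'}{V^2}v'\bar v-\RT\int\frac{(G(u)-G(\hat u))\bar v}V .
$$
Hence $\|v'\|\le C\|v\|$. On the other hand, \eqref{N} can be written as
$$
\Bigl(\iu\eps v-\frac{v'}V\Bigr)'=\frac{V'}{V^2}v'-\frac{G(u)}V .
$$
Integration gives $\int G(u)/V=O(\|v'\|)$. The oscillation of $G(u)$ is $O(\|v'\|)$ too, so $\|G(u)\|_\infty\le C\|v'\|$. Thus $\iu\eps v-v'/V$ has oscillation $O(\|v'\|)$, and its mean with weight $1/V$ is $O(\|v'\|)$. We conclude that $\eps\|v\|\le C\|v'\|\le C'\|v\|$, so $v=0$ for large $\eps$. \qed

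\subsection{An oscillatory primitive}
From now on we assume (A2), let $\eps\to\infty$ and write $L=\log\eps$. The quantities $z_k,S,\Lambda,\Theta$ are evaluated at $\tau=\eps$, and $c_k=z_k(0,\eps)$.

On each arc of $\T\setminus\{x_1,\dots,x_n\}$ fix a point, and let $\Gamma$ solve $\Gamma'=\eps-\iu\eps V\Gamma$ on the arc with $\Gamma=1/(\iu V)$ at that point. On $[0,2\pi]$ put
$$
E=\eps^{-1/2}\eu^{\iu\eps\varphi}\Gamma,\qquad T(x)=\int_0^x\Gamma .
$$
Between the zeros of $V$ we have $E'=\sqrt\eps\,\eu^{\iu\eps\varphi}$ and $E\bar E'=\Gamma$. The symbol $E'$ always denotes this continuous function.

\begin{Lemma}\label{lem:E}
\begin{itemize}
\item[(a)] $|E|\le C$, $\ |E(0)|+|E(2\pi)|\le C\eps^{-1/2}$, $\ \int|\Gamma|\le CL$, and $\int(|\RT\Gamma|+|E\Gamma|)\le C$.
\item[(b)] $E(x_k\mp0)=\pm\frac12c_k+o(1)$.
\item[(c)] $T(x_k)=\frac\iu2t_kL+O(1)$ and $T(2\pi)=-\iu P+o(1)$.
\end{itemize}
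\end{Lemma}

\begin{proof}
Let $\rho(x)$ be the distance to the zeros of $V$. We have
$$
\bigl(\eu^{\iu\eps\varphi}(\Gamma-1/(\iu V))\bigr)'=\eu^{\iu\eps\varphi}V'/(\iu V^2),
$$
and one integration by parts gives
\begin{equation}\label{outer}
|\Gamma-1/(\iu V)|\le C\eps^{-1}\rho^{-3}.
\end{equation}
Using $|E'|=\sqrt\eps$ where $\rho\le\eps^{-1/2}$, we get $|\Gamma|\le C/(\rho+\eps^{-1/2})$. These two bounds imply (a) and the first claim of (c).

By the equation for $\Gamma$ and \eqref{outer}, $\eps^{-1/2}\Gamma(x_k+\xi/\sqrt\eps)$ converges, locally uniformly on each closed half-line, to the unique solution of $\gamma'=1-\iu\xi\gamma/t_k$ on that half-line which decays at infinity. By uniqueness $\gamma$ is odd, and
$$
\gamma(-0)=\int_{-\infty}^0\eu^{\iu\xi^2/(2t_k)}d\xi=\tfrac12\sqrt{2\pi|t_k|}\,\eu^{\iu\frac\pi4\sign t_k}.
$$
This proves (b). For fixed $R$, oddness shows that the region $\rho\le R\eps^{-1/2}$ contributes $o(1)$ to $T(2\pi)$. By \eqref{outer} the rest contributes $-\iu P+O(R^{-2})+o(1)$. Let $R\to\infty$.
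\end{proof}

The function $D$ enters through the matrix
\begin{equation}\label{M}
\mathcal M(y,\eps)=\begin{pmatrix}S&\frac12|S|^2+\iu\Lambda\\ \eu^{\iu\Theta}-1&\eu^{\iu\Theta}\bar S\end{pmatrix},\qquad\det\mathcal M=2\eu^{\iu\Theta/2}D(y,\eps).
\end{equation}
We note that $\frac12|S|^2+\iu\Lambda=\iu P+\sum_kz_k(\bar z_1+\dots+\bar z_{k-1}+\frac12\bar z_k)$.

\subsection{Proof of Theorem~\ref{thm:exist}(ii)}
Let $u$ be a periodic solution, $R=1+\|u\|_\infty$, and suppose that $\eta=R^2L/\eps$ is small. Cut off the cubic term outside $|u|\le R$, so that $G$ is $C^1$ with derivative $O(R^2)$ on all of $\C$. Put
$$
q=\sqrt\eps\,\eu^{-\iu\eps\varphi}u',\qquad N=G(u),\qquad M=\|q\|_\infty+\|N\|_\infty .
$$
Then $u'=E'q/\eps$ and $q'=\bar E'N$. We write $\approx$ for equality up to $O((\eta+o(1))M)$.

On each arc, the functions $a=u-Eq/\eps$ and $b=q-\bar EN$ satisfy
$$
a'=-\Gamma N/\eps,\qquad b'=-\bar EN'=O(R^2|\Gamma|M/\eps).
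$$
By Lemma~\ref{lem:E}, the oscillation of $u$ is $O(LM/\eps)$, so $N\approx N(0)$. Also, $b$ is constant on each arc up to $O(\eta M)$, and its jump at $x_k$ is $\approx\bar c_kN(0)$. Therefore $M\le C(|q(0)|+|N(0)|)$ and
\begin{equation}\label{qk}
\begin{gathered}
q(x_k)\approx q(0)+(\bar c_1+\dots+\bar c_{k-1}+\tfrac12\bar c_k)N(0),\\
\eu^{-\iu\Theta}q(0)=q(2\pi)\approx q(0)+\bar SN(0),
\end{gathered}
\end{equation}
where $S$ is taken at $y=0$.

Next we use $a(2\pi)=a(0)$, which holds because $Eq=\Gamma u'$. To remove the logarithmically large part of $a'$, let $\Psi_t$ be the flow of the vector field $\iu G$, and put $\theta=-\IT T/\eps$ and $\tilde a=\Psi_{-\theta}(a)$. Since $|\theta|\le CL/\eps$, the derivative of $\Psi_{-\theta}$ is $I+O(\eta)$. Thus
$$
\eps\tilde a'=(I+O(\eta))\bigl[-N\RT\Gamma-\iu(G(u)-G(a))\IT\Gamma\bigr].
$$
We have $|G(u)-G(a)|\le CR^2|E|M/\eps$, so by Lemma~\ref{lem:E} the right side has integral $\approx-N(0)\RT T(2\pi)\approx0$. The jump of $\eps\tilde a$ at $x_k$ is $\approx c_kq(x_k)$. Finally,
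$$
\eps(\tilde a(2\pi)-\tilde a(0))\approx-\iu\eps\theta(2\pi)N(0)\approx-\iu PN(0).
$$
Hence $\sum_kc_kq(x_k)+\iu PN(0)\approx0$. Together with \eqref{qk}, this says $\mathcal M(0,\eps)(q(0),N(0))^\top\approx0$. If $|D(0,\eps)|\ge\gamma$, then $M\le C\gamma^{-1}(\eta+o(1))M$. So $M=0$ for small $\eta$ and large $\eps$, and $u$ is constant.

At $y=\tau=0$ all $z_k$ have positive real part, so $D(0,0)>0$. Hence $D(0,\cdot)$ is the restriction of a nonzero analytic function on a torus to a dense line. The zero set of that function has measure zero, and the density statement follows from equidistribution. \qed

\subsection{Proof of Theorem~\ref{thm:exist}(iii)}
Since $D$ is invariant under $V\to-V$, it suffices to solve \eqref{N} for a sequence $\eps\to\infty$. We use a shooting argument.

\emph{Step 1: The initial value problem.} Let $Z_0\in\C$ and $y$, with $\kappa y>0$, vary in compact sets. All error terms below are uniform in these parameters. Put
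$$
\delta=\frac{2\kappa y}{3L},\qquad u=\sqrt{\delta\eps}\,U,\qquad u'=\delta^{3/2}\eps\,\eu^{\iu\eps\varphi}Q .
$$
Then \eqref{N} becomes
$$
U'=\delta E'Q,\qquad Q'=\bar E'N(U),\qquad N(U)=-\kappa|U|^2U+O(L/\eps),
$$
where the error is $O(L/\eps)$ in $C^1$ on bounded sets. We prescribe $U(0)=1$ and $Q(0)=-\kappa\bar Z_0$.

The function $b=Q-\bar EN(U)$ satisfies, on each arc,
\begin{equation}\label{b}
b'=-\delta\bar\Gamma N_UQ-\delta\bar E\bar E'N_{\bar U}\bar Q .
\end{equation}
As long as $|U|\le2$, its jumps are bounded. Since $|EE'|=|\Gamma|$ and $\delta\int|\Gamma|\le C$, Gronwall's inequality gives $|Q|\le C$. Dividing \eqref{H} by $(\delta\eps)^2$, we see that $\delta|Q|^2+\frac\kappa2|U|^4$ varies by $O(\eps^{-1/2})$. Thus
\begin{equation}\label{mod}
|U|^2=1-\kappa\delta(|Q|^2-|Z_0|^2)+O(\delta^2).
\end{equation}
In particular the solution exists on $[0,2\pi]$ and $|U|=1+O(\delta)$.

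\emph{Step 2: Asymptotics.} Put $\vartheta=\kappa\delta\IT T$. By Lemma~\ref{lem:E},
$$
\int|\vartheta'|\le C,\qquad 3\vartheta(x_k)=yt_k+O(\delta),\qquad\vartheta(2\pi)=O(\delta).
$$
If $f$ is a smooth function of $U,Q,\vartheta$, then $|f'|\le C\sqrt\eps$. Integrating $EE'=(E^2/2)'$ by parts on each arc and using $\sqrt\eps|E|^2=|E\Gamma|$, we get
\begin{equation}\label{osc}
\int_0^xEE'f=O(1).
\end{equation}
On each arc,
\begin{equation}\label{log}
\bigl(\log U-\delta EQ/U\bigr)'=-\delta\Gamma N/U+\delta^2EE'Q^2/U^2 .
\end{equation}
Together with \eqref{mod} this gives $U=\eu^{\iu\vartheta}+O(\delta)$.

In \eqref{b} we have $N_U=-2\kappa+O(\delta)$ and $N_{\bar U}=-\kappa U^2$. So
$$
b'=-2\iu\vartheta'b+\kappa\delta\bar E\bar E'U^2\bar Q
$$
up to a term of $L^1$ norm $O(\delta)$. By \eqref{osc}, $\eu^{2\iu\vartheta}b$ is constant on each arc up to $O(\delta)$. Its jump at $x_k$ is
$$
-\kappa\bar c_k\eu^{3\iu\vartheta(x_k)}+o(1)=-\kappa\bar z_k+o(1).
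$$
Put $Z_k=Z_0+z_1+\dots+z_k$, $x_0=0$ and $x_{n+1}=2\pi$. Then
\begin{equation}\label{bk}
\eu^{2\iu\vartheta}b=-\kappa\bar Z_k+o(1)\quad\text{on }(x_k,x_{k+1}),\qquad Q(2\pi)=-\kappa\bar Z_n+o(1).
\end{equation}
Define
$$
K=P+\sum_{k=1}^n\IT(z_k\bar Z_{k-1}),\qquad W=\sum_{k=1}^nt_k\bigl(|Z_k|^2-|Z_{k-1}|^2\bigr).
$$
Up to $o(1)$, $Q(x_k)$ is the mean of the two one-sided limits of $b$. Also $|Q|^2=|Z_k|^2+O(|E|)+o(1)$ on $(x_k,x_{k+1})$. Hence
\begin{equation}\label{aux}
\begin{gathered}
\IT\bigl(c_kQ(x_k)\bar U(x_k)\bigr)=-\kappa\IT(z_k\bar Z_{k-1})+o(1),\\
\delta\int|Q|^2\IT\Gamma=\kappa\int|Q|^2\vartheta'=-\frac{\kappa y}3W+o(1).
\end{gathered}
\end{equation}

\emph{Step 3: Periodicity conditions.} Consider
$$
I_1=\delta^{-1}\int\IT(U'/U),\qquad I_2=\delta^{-1}\int\IT(\bar UU').
$$
Integrating by parts on each arc as in \eqref{log}, and using \eqref{osc} for $I_1$, we find
\begin{align*}
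I_1&=\IT\Bigl(\sum_kc_kQ(x_k)\bar U(x_k)+\kappa\int\Gamma|U|^2\Bigr)+o(1),\\
I_2&=\IT\Bigl(\sum_kc_kQ(x_k)\bar U(x_k)+\kappa\int\Gamma|U|^4-\delta\int\Gamma|Q|^2\Bigr)+o(1).
\end{align*}
Insert \eqref{mod}, \eqref{aux} and $T(2\pi)=-\iu P+o(1)$, noting that $\delta^2L\to0$. The result is
$$
I_1=-\kappa\bigl(K-\tfrac y3W\bigr)+o(1),\qquad I_2=-\kappa(K-yW)+o(1).
$$
Together with \eqref{bk} this gives
\begin{equation}\label{map}
\begin{aligned}
\mathcal F_\eps:={}&\Bigl(-\kappa\,\overline{\bigl(\eu^{\iu\Theta}Q(2\pi)-Q(0)\bigr)},\ \frac\kappa2(I_2-3I_1),\ \frac{3\kappa}{2y}(I_2-I_1)\Bigr)\\
={}&\bigl(\eu^{-\iu\Theta}Z_n-Z_0,\ K,\ W\bigr)+o(1).
\end{aligned}
\end{equation}
A zero of $\mathcal F_\eps$ yields a periodic solution. Indeed, the first component gives $u'(2\pi)=u'(0)$. Next, $I_1=0$ shows that $U(2\pi)$ is real and close to $1$, and $I_2=0$ gives $H(2\pi)=H(0)$ by \eqref{H}. For fixed $u'$, the function $H$ is strictly monotone in real $U$ near $1$. Hence $U(2\pi)=1$.

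\emph{Step 4: Solving the conditions.} Let $(y_0,\tau_0)$ be a fold. By Dirichlet's approximation theorem there are arbitrarily large shifts of $y$, of either sign, that change $D$ arbitrarily little in $C^1$. So we may assume $\kappa y_0>0$.

Consider the leading term of \eqref{map} as a function of $(Z_0,y,\tau)$ for $(y,\tau)$ near $(y_0,\tau_0)$. Its first component vanishes exactly for
$$
Z_0=\frac S{\eu^{\iu\Theta}-1}=-\tfrac12S\bigl(1+\iu\cot\tfrac\Theta2\bigr).
$$
For this $Z_0$ we have $K=\Lambda+\frac12|S|^2\cot\frac\Theta2=D/\sin\frac\Theta2$ and
$$
Z_{k-1}+Z_k=-\iu S\cot\tfrac\Theta2+\sum_{l<k}z_l-\sum_{l>k}z_l .
$$
Since $\partial_yz_k=-\iu t_kz_k$, differentiation gives
$$
\partial_y\bigl(D/\sin\tfrac\Theta2\bigr)=\sum_k\IT\bigl(-\iu t_kz_k(\bar Z_{k-1}+\bar Z_k)\bigr)=-W .
$$
Thus the first two components vanish transversally on a curve parametrized by $y$. Along this curve $W$ changes sign at $y_0$, because $\tau(y)$ has a strict extremum there. The leading term therefore has an isolated zero of Brouwer degree $\pm1$.

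By Dirichlet's theorem again, choose $\eps_i\to\infty$ such that $\eps_i\varphi(x_k)$, $1\le k\le n+1$, tend to $0$ modulo $2\pi$. The continuous maps $(Z_0,y,\tau)\mapsto\mathcal F_{\eps_i+\tau}$ converge uniformly near this zero to the leading term. So they have zeros for all large $i$. The resulting solutions satisfy $|u|^2=\delta\eps(1+O(\delta))$. They are not constant, since the constant solutions are bounded independently of $\eps$. \qed

\section{Proof of the stability result}

\subsection{A uniform resolvent estimate}

\begin{Lemma}\label{lem:res}
Let $V\in C^3(\T,\R)$ be positive. There is $C_V$ such that for each $b_0>0$ and all sufficiently large $\eps$ the following holds. If $|\IT z|\ge b_0$, $v\in H^2$ and
$$
v''-\iu\eps Vv'+zv=f,
$$
then $\|v\|\le C_V\|f\|/|\IT z|$.
\end{Lemma}

\begin{proof}
Write $B=\eps V$ and $b=\IT z$. Constants depend only on $V$. Testing with $\bar v$ gives $|b|\|v\|\le C\eps\|v\|+\|f\|$, so we may assume $|b|\le C\eps$.

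\emph{Case 1: $\RT z\le-\frac18\min B^2$.} Let $p=\int\IT(\bar vv')$ and $n_v=\|v'\|+\eps\|v\|$. Test with $\bar v'$ and with $\bar v/B$ and take real parts. For large $\eps$ this gives
$$
|b||p|\le\|f\|\|v'\|,\qquad p\ge cn_v^2/\eps-C\|f\|\|v\|/\eps .
$$
Hence $n_v\le C\eps\|f\|/|b|$, as required.

\emph{Case 2: $\RT z\ge-\frac18\min B^2$.} Put $\Delta=\sqrt{B^2+4\RT z}$ and $\omega=\min\Delta$. Then $c\eps\le\omega\le\Delta\le C\omega$. Define
$$
\varpi_\pm=\Delta^{-1/2}(B+\Delta)^{\mp1/2},\qquad g_\pm=\frac{\varpi_\pm'}{\varpi_\pm}=-\frac{\Delta'\pm B'}{2\Delta}.
$$
The real functions $g_\pm$ are bounded in $C^2$, and $\max\varpi_\pm\le C\min\varpi_\pm$. Let
$$
k_\pm=\frac\iu2(B\pm\Delta)\mp\frac b\Delta+g_\pm\pm\frac{\iu(g_\pm'+g_\pm^2)}\Delta .
$$
A direct computation gives
$$
e_\pm:=k_\pm'+k_\pm^2-\iu Bk_\pm+z=O\bigl((1+|b|)/\omega\bigr).
$$
The functions $\chi_\pm=v'-k_\pm v$ satisfy $\chi_\pm'=(\iu B-k_\pm)\chi_\pm+f-e_\pm v$. Therefore
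$$
(\varpi_\pm^2|\chi_\pm|^2)'=\pm\frac{2b}\Delta\varpi_\pm^2|\chi_\pm|^2+2\varpi_\pm^2\RT\bigl(\bar\chi_\pm(f-e_\pm v)\bigr).
$$
Integration yields $\|\chi_\pm\|\le C\omega\|f-e_\pm v\|/|b|$. Since $v=(\chi_--\chi_+)/(k_+-k_-)$ and $|k_+-k_-|\ge c\omega$, we obtain
$$
\|v\|\le\frac{C\|f\|}{|b|}+\frac{C(1+|b|)}{\omega|b|}\|v\| .
$$
The last term is absorbed for large $\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stab}(i)}
Let $\RT\lambda\ge0$ and add inhomogeneities $f_1,f_2$ to \eqref{evp}. After division by $d$, and a reflection if necessary, Lemma~\ref{lem:res} applies to $v$ and to $\bar w$ with $|\IT z|=(\RT\lambda+\mu)/|d|$. Hence
$$
\|v\|+\|w\|\le\frac{C_V}\mu\Bigl(|u_*|^2(\|v\|+\|w\|)+\|f_1\|+\|f_2\|\Bigr).
$$
Put $c_V=1/(2C_V)$. If $|u_*|^2\le c_V\mu$, the linearization, which has compact resolvent, has no spectrum in $\RT\lambda\ge0$. Its resolvent is uniformly bounded there.

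The linearization generates a $C_0$-semigroup on $L^2$ for every $\eps$, as the proof in \cite[Section 5.3]{BPR} does not use smallness. On a Hilbert space, a uniform resolvent bound on the closed right half-plane implies exponential decay (Gearhart-Pr\"uss theorem, \cite[Theorem V.1.11]{EN}). The decay carries over to the domain $H^2$, whose norm is equivalent to the graph norm, and by interpolation to $H^1$. Since $H^1$ is an algebra, the nonlinear terms are quadratically small in $H^1$. Duhamel's formula and Gronwall's inequality give asymptotic stability. \qed

\subsection{Proof of Theorem~\ref{thm:stab}(ii)}
Let $(y_0,\tau_0)$ be a fold. For $\tau$ close to $\tau_0$ on one side, $D(\cdot,\tau)$ has no real zero near $y_0$. By Hurwitz's theorem it has isolated complex zeros there. So (A3) implies the hypothesis.

In the normalization \eqref{N}, problem \eqref{evp} reads
$$
v''=\iu\eps Vv'+zv+e_1,\qquad w''=-\iu\eps Vw'-zw+e_2,\qquad z=-\iu\lambda/d,
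$$
where $e_1,e_2$ are linear in $(v,w)$ with constant coefficients independent of $\eps$ and $z$. Let $y$ vary in a compact subset of $\C\setminus\{0\}$, and put
$$
\delta=-y/L,\qquad z=\delta\eps,\qquad v'=\delta E'Q,\qquad w'=-\delta\bar E'\tilde Q .
$$
Then $Q'=\bar E'(v+e_1/z)$. On each arc, $a=v-\delta EQ$ and $b=Q-\bar Ev$ satisfy
$$
a'=-\delta\Gamma v-\Gamma e_1/\eps,\qquad b'=-\delta\bar\Gamma Q+\bar E'e_1/z,
$$
and $|\bar E'/z|\le CL/\sqrt\eps$. The pair $(\bar w,\overline{\tilde Q})$ solves a system of the same form with $-\bar y$ in place of $y$. By Gronwall's inequality, solutions with bounded data $(Q,v,\tilde Q,w)(0)$ stay bounded on $[0,2\pi]$.

By Lemma~\ref{lem:E}, on each arc $\eu^{\delta T}a$ varies by $O(|\delta|^2)$ and $\eu^{\delta\bar T}b$ varies by $O(|\delta|)$. In particular $\eu^{\delta T}v=v(0)+O(|\delta|)$. Moreover, $\delta T(x_k)$ and $-\delta\bar T(x_k)$ both equal $-\frac\iu2yt_k+O(|\delta|)$. Write $z_k^*=\bar c_k\eu^{\iu yt_k}$ for the analytic continuation of $\bar z_k$ in $y$. Then at $x_k$ the function $\eu^{\delta\bar T}b$ jumps by $z_k^*v(0)+o(1)$, and $\eu^{\delta T}a$ jumps by
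$$
\delta z_k\bigl(Q(0)+(z_1^*+\dots+z_{k-1}^*+\tfrac12z_k^*)v(0)\bigr)+o(|\delta|).
$$
Using $\eu^{\delta T(2\pi)}=1-\iu\delta P+o(|\delta|)$, we arrive at
$$
\begin{pmatrix}(v(2\pi)-v(0))/\delta\\ \eu^{\iu\Theta}Q(2\pi)-Q(0)\end{pmatrix}=\mathcal M(y,\eps)\begin{pmatrix}Q(0)\\ v(0)\end{pmatrix}+o(1),
$$
with $\mathcal M$ continued analytically in $y$. For $(\tilde Q,w)$ the corresponding matrix is $\overline{\mathcal M(-\bar y,\eps)}$. By \eqref{M}, the $4\times4$ determinant of the periodicity conditions, which is analytic in $y$, equals
$$
4D(y,\eps)D(-y,\eps)+o(1).
$$

Let $y_1$ be an isolated non-real zero of $D(\cdot,\tau_0)$. Since $\bar y_1$ is one too, we may assume $d\IT y_1>0$. Choose a closed disc around $y_1$, disjoint from $\R$, on whose boundary $D(y,\tau_0)D(-y,\tau_0)\ne0$. Consider those $\eps$ for which all $\frac12(\eps-\tau_0)\varphi(x_k)$, $1\le k\le n+1$, lie within a small fixed distance of $2\pi\Z$. They form a set of positive lower density. For large $\eps$ in this set, Rouch\'e's theorem gives a zero $y$ of the determinant in the disc. The corresponding eigenvalue $\lambda=-\iu dy\eps/L$ has real part $d\IT y\,\eps/L\ge c\eps/L$. \qed

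\appendix
\section{Genericity of the fold condition}\label{app}

We prove Proposition~\ref{prop:generic}. Having no zero is an open condition, and so is (A2). Under (A2), the numbers $t_k$, $\varphi(x_k)$, $\varphi(2\pi)$ and $P$ depend continuously on $V\in C^2$. Since folds persist, the set in question is open.

For density, we first add a small constant so that $V$ has no zero or satisfies (A2). In the second case we make three more small perturbations.

\emph{Step 1.} By multiplying $V$ with functions close to $1$, we arrange that $\varphi(2\pi)\ne0$ and that the $t_k$ are pairwise distinct. For every $\tau$, the highest frequency $\max t_k-\min t_k$ then occurs in $D(\cdot,\tau)$ for exactly one pair of indices, with a nonzero coefficient. So $D(\cdot,\tau)\not\equiv0$, and likewise $S(\cdot,\tau)\not\equiv0$.

\emph{Step 2.} By changing $t_1$ slightly, we arrange that $S(y,0)\ne0$ for all real $y$. To see that this is possible, let $w(y)=(2\pi)^{-1/2}\sum_{k\ge2}z_k(y,0)$ and $s_1=\sign t_1$. If $S(y,0)=0$, then $|t_1|=|w(y)|^2$ and
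$$
w(y)^2=\iu s_1|w(y)|^2\eu^{-2\iu s_1y|w(y)|^2}.
$$
This analytic equation does not involve $|t_1|$. If its solutions are discrete, only countably many values of $t_1$ are excluded. Otherwise it holds identically, and differentiation shows that $y|w|^2(|w|^2)'$ is bounded. The trigonometric polynomial $|w|^2(|w|^2)'$ then vanishes, so $|w|$ is constant and only one value of $t_1$ is excluded.

\emph{Step 3.} Let $\tau_1=2\pi/|\varphi(2\pi)|$ and $\Omega=\R\times(0,\tau_1)$. Choose a smooth $\psi$ supported inside $(x_1,x_2)$ with $\int\psi=0$ and $\int\psi/V^2\ne0$. Adding small multiples of $\psi$ to $V$ varies $P$ over an interval and leaves all other data in $D$ unchanged. This adds constants to $D/\sin\frac\Theta2$. By Sard's theorem we may therefore assume that $0$ is a regular value of $D$ on $\Omega$.

We claim that $D$ now has a fold. We have $D(y,0)=\frac12|S(y,0)|^2>0$ for all $y$, and $D(y,\tau_1)=-\frac12|S(y,\tau_1)|^2<0$ for some $y$. So the zero set of $D$ in $\Omega$ contains a component, which is an analytic curve. By Step 1, $\tau$ is not constant on it. A local extremum of $\tau$ on the curve is therefore strict, and it is a fold.

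Suppose that there is no such extremum. Then the curve is not closed, and $\tau$ is strictly monotone along it. Follow it in the direction in which $\tau$ decreases, to a limit $\tau_\infty\in[0,\tau_1)$. This end of the curve leaves every compact subset of $\Omega$, and it cannot accumulate at a point of the line $\tau=0$, where $D>0$. Hence $y\to+\infty$ or $y\to-\infty$ along it. As $\partial_\tau D$ is bounded, $D(y,\tau_\infty)\to0$ in that direction. A trigonometric polynomial with this property vanishes identically, contrary to Step 1. \qed

\begin{thebibliography}{99}

\bibitem{AKN} V.~I. Arnold, V.~V. Kozlov and A.~I. Neishtadt, \emph{Mathematical aspects of classical and celestial mechanics}, 3rd ed., Springer, 2006.

\bibitem{B} L.~Bengel, Dynamics of dissipative periodic optical waves in an external potential, arXiv:2607.26617.

\bibitem{BPR} L.~Bengel, D.~Pelinovsky and W.~Reichel, Pinning in the extended Lugiato-Lefever equation, \emph{SIAM J. Math. Anal.} 56 (2024), 3679--3702. Section numbers refer to arXiv:2302.00311.

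\bibitem{BdR} L.~Bengel and B.~de Rijk, Dissipative bright and dark pulses under periodic forcing, arXiv:2608.14077.

\bibitem{BOT} G.~Biondini, J.~Oregero and A.~Tovbis, On the spectrum of the periodic focusing Zakharov-Shabat operator, arXiv:2010.04263.

\bibitem{BT} B.~Buffoni and J.~Toland, \emph{Analytic theory of global bifurcation}, Princeton University Press, 2003.

\bibitem{CWW} R.~M. Chen, S.~Walsh and M.~H. Wheeler, Global bifurcation for monotone fronts of elliptic equations, arXiv:2005.00651.

\bibitem{EN} K.-J. Engel and R.~Nagel, \emph{One-parameter semigroups for linear evolution equations}, Springer, 2000.

\bibitem{FW} S.~Fujii\'e and J.~Wittsten, Quantization conditions of eigenvalues for semiclassical Zakharov-Shabat systems on the circle, arXiv:1703.08352.

\bibitem{GJKR} E.~Gasmi, T.~Jahnke, M.~Kirn and W.~Reichel, Global continua of solutions to the Lugiato-Lefever model for frequency combs obtained by two-mode pumping, arXiv:2210.09779.

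\bibitem{KZ} V.~V. Konotop and D.~A. Zezyulin, Families of stationary modes in complex potentials, arXiv:1408.2719.

\bibitem{LL} L.~A. Lugiato and R.~Lefever, Spatial dissipative structures in passive optical systems, \emph{Phys. Rev. Lett.} 58 (1987), 2209--2211.

\bibitem{MR} R.~Mandel and W.~Reichel, A priori bounds and global bifurcation results for frequency combs modeled by the Lugiato-Lefever equation, \emph{SIAM J. Appl. Math.} 77 (2017), 315--345.

\end{thebibliography}

\end{document}
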